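\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\head}[1]{\medskip\par\noindent{\bf #1.}}

\begin{document}
\title[Generic algebraic correspondences]{Generic algebraic correspondences on the Riemann sphere and rigidity of the associated $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $m,n\ge 3$ and consider the algebraic correspondences $p(z,w)=0$ of bidegree $(m,n)$ on the Riemann sphere $\Ch$. We show that, for $p$ in an open set of full measure, every grand orbit is dense, Lebesgue measure is ergodic, and every topological conjugacy to another algebraic correspondence is M\"obius or anti-M\"obius. In particular no correspondence of this bidegree is structurally stable. For almost every $p$ the grand orbit relation is not amenable, and the inclusion of $C(\Ch)$ in the Kajiwara--Watatani algebra $\cO_p(\Ch)$ determines the correspondence, among those of its bidegree, up to M\"obius or anti-M\"obius conjugacy.
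\end{abstract}

\maketitle

\section{Introduction}

For a rational function $R$ of degree at least two, Kajiwara and Watatani \cite{KW1} constructed a simple purely infinite $C^*$-algebra on the Julia set of $R$. In Sullivan's dictionary \cite{Su1} it corresponds to the crossed product of a Kleinian group on its limit set, studied by Anantharaman-Delaroche \cite{An} and Laca--Spielberg \cite{LS}. To treat both sides at once, they introduced in \cite{KW2} a $C^*$-algebra $\cO_p(J)$ for an algebraic correspondence $p(z,w)=0$ and a closed set $J\subset\Ch$ invariant in both directions. Their construction raises two basic questions. Which invariant sets $J$ does a correspondence have? How much of the correspondence do the operator algebras remember?

Much is known for special correspondences. Bullett and Penrose \cite{BP1}, \cite{BP2} found matings of quadratic maps with the modular group and studied regular sets and limit sets. The large theory that grew from this is surveyed by Lomonaco and Mukherjee \cite{LM}. Siqueira \cite{Si} proved a rigidity theorem for certain members of the family $(w-c)^k=z^l$. For general correspondences, Dinh--Sibony \cite{DS} and Dinh--Kaufmann--Wu \cite{DKW} proved equidistribution of backward orbits, and Bella\"iche \cite{Be} studied finite invariant sets. The description of infinite compact invariant sets is largely open even for rational curves; see Pakovich \cite{Pa}. On the operator algebra side, Hume \cite{Hu} computed the K-groups for rational functions, and they retain only a few discrete data.

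In this paper, we answer both questions for generic correspondences of every bidegree $(m,n)$ with $m,n\ge3$. We show that there is an open set of polynomials, of full Lebesgue measure, on which the following hold (Theorem \ref{thm:main}). Every grand orbit is dense, so that $J=\Ch$ is the only possible choice. Lebesgue measure is ergodic and there is no invariant line field. Every topological conjugacy to another algebraic correspondence is M\"obius or anti-M\"obius. Hence there is no structurally stable correspondence of bidegree $(m,n)$. Moreover, for almost every $p$ the grand orbit relation is not amenable (Proposition \ref{prop:amenable}).

Thus a typical correspondence behaves like neither side of the dictionary. Rational functions with a non-empty Fatou set, and Schottky groups, fill open subsets of their parameter spaces. Structurally stable rational functions are dense \cite{MSS}, \cite{MS}, and on both sides the orbit relations are always amenable \cite{Zi}, \cite{CFW}.

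The rigidity passes to the operator algebras. For almost every $p$, the pair $C(\Ch)\subset\cO_p(\Ch)$ determines the curve $p=0$ among the curves of its bidegree, up to M\"obius or anti-M\"obius conjugacy (Theorem \ref{thm:cstar}). The gauge action is not needed for this.

The main new idea is that the genus of the curve obstructs discreteness. By the Riemann--Roch theorem, a smooth curve of bidegree $(m,n)$ carries at least $(m-3)(n-3)+1$ independent holomorphic cubic differentials whose traces under both projections vanish. Such a differential forces the Poincar\'e series to diverge at the exponent $3$, which exceeds the dimension of the sphere. We do not treat the case $\min(m,n)=2$.

Several other steps adapt known methods. The pattern of density, ergodicity and rigidity is that of the theorems of Khudai-Verenov and Ilyashenko on polynomial foliations \cite{IY}. Translations in the closure of a pseudogroup are used there and by Loray--Rebelo \cite{LR}. Deroin--Kleptsyn--Navas \cite{DKN} use the growth of sums of derivatives to contradict discreteness on the circle. The triangle inequality for traces is familiar for quadratic differentials from Thurston's theorem \cite{DH}. Lemma \ref{lem:gap} follows \cite{DKW}, and the proof of ergodicity is Sullivan's expansion argument \cite{Su2}.

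\section{Algebraic correspondences}

Let $V=V_{m,n}$ be the vector space of polynomials of degree at most $m$ in $z$ and at most $n$ in $w$. After homogenizing in each variable, a non-zero $p\in V$ defines a curve $\cC_p\subset\Ch\times\Ch$. As in \cite{KW2}, we consider only reduced curves that contain no fibre of the projections $\pi_1(z,w)=z$ and $\pi_2(z,w)=w$. On $\cC_p$ the map $\pi_1$ has degree $n$ and $\pi_2$ has degree $m$. We call $p$ {\it smooth} if $\cC_p$ is non-singular. The smooth polynomials form a non-empty Zariski open subset of $V$, and their curves are connected of genus $(m-1)(n-1)$.

Interchanging $z$ and $w$ does not affect our dynamical conclusions, so we assume $m\ge n\ge3$ until Theorem \ref{thm:main}. Lengths, discs $D(y,r)$ and norms $\|g'\|$ of derivatives refer to the spherical metric. We write $\DD_r=\{\zeta\in{\mathbb C}\ |\ |\zeta|<r\}$.

\head{Definition}
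We regard $(z,w)\in\cC_p$ as an {\it edge} from $z$ to $w$. It gives a {\it forward step} from $z$ to $w$ and a {\it backward step} from $w$ to $z$. A {\it path} is a sequence of consecutive steps. It is a forward (resp.\ backward) path if all its steps are forward (resp.\ backward). It is {\it reduced} if no step is immediately followed by its reverse. Two paths from the same point are {\it incomparable} if neither is an initial segment of the other. The {\it grand orbit} of $y$ is the set of end points of the paths from $y$. The {\it $p$-invariant} sets of \cite{KW2} are the closed unions of grand orbits.

\head{Definition}
An edge is {\it regular} if both partial derivatives of $p$ are non-zero there, in local coordinates. The other edges form a finite set $\Cr$. A path $\gamma$ from $y$ is regular if all its edges are regular. It then determines a biholomorphic germ $g_\gamma$ at $y$, and we put
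\[
 \delta(\gamma)=\|g_\gamma'(y)\|.
\]
A {\it branch} is a composition, defined on a connected open set, of univalent maps whose graphs consist of regular edges and of inverses of such maps. The {\it orbit} of $y$ is the set of its images under branches. It is contained in the grand orbit.

\medskip
We use two consequences of the implicit function theorem. First, regular paths from $y$ deform to regular paths from nearby points, and being reduced, distinct or incomparable is preserved. Second, if a branch $g$ of $p$ is defined near a closed disc, then every $q\in V$ close to $p$ has a branch near that disc which is uniformly close to $g$.

\head{Definition}
We call $y$ a {\it tree point} if all paths from $y$ are regular and no non-empty reduced path from $y$ returns to $y$. Equivalently, the component of $y$ in the graph with edge set $\cC_p$ is a tree of regular edges. We say that $p$ is {\it acyclic} if all but countably many points are tree points.

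\medskip
If $p$ is acyclic, then distinct reduced regular paths from any point $y$ have distinct germs, because there are tree points arbitrarily close to $y$.

\head{Example}
The following is a Klein combination. Put $d=m-n+1$. Let $f(z)=z/2$ if $d=1$, and $f(z)=z/2+z^d$ otherwise. Let $\kappa$ be the Koenigs function on the basin of $0$, so that $\kappa\circ f=\kappa/2$. Take a small open disc $D$ in the basin such that $\kappa$ is injective on $D$ and the sets $2^j\kappa(D)$, $j\in\ZZ$, are disjoint. Let $h_1,\dots,h_{n-1}$ generate a classical Schottky group whose $2(n-1)$ closed discs lie in $D$, and let $E$ be the complement of these discs. Let $p_0\in V$ define the union of the graphs of $f,h_1,\dots,h_{n-1}$.

Choose $y_0\in D\cap E$ such that all paths from $y_0$ are regular. A non-empty reduced path along the graph of $f$ consists of $j$ forward steps followed by $l$ backward steps. If it led from $D$ to $D$, then $j=l$ and its ends would coincide, so it would retrace itself. Hence such a path leads from $D$ into $\Ch\setminus D\subset E$. A non-empty reduced path along the graphs of the $h_i$ leads from $E$ into $\Ch\setminus E\subset D$. Thus no non-empty reduced path from $y_0$ ends in $D\cap E$. So $y_0$ is a tree point of $p_0$, and its grand orbit is not dense.

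\head{Definition}
Let $\cB_p$ be the bipartite graph with vertex set $\Ch\times\{1,2\}$ in which $(z,w)\in\cC_p$ joins $(z,1)$ to $(w,2)$. Its paths are the paths whose steps alternate in direction. Let $\Sigma\subset\cC_p$ be the set of all edges of those components of $\cB_p$ that meet $\Cr$ or are not trees.

\medskip
Every other component is an infinite tree of regular edges. If $p$ is acyclic, then $\Sigma$ is countable.

\section{Generic polynomials}

For a measure $\mu$ on $\Ch$, we denote by $\pi_i^*\mu$ its pull-back to $\cC_p$, in which the points of each fibre are counted with multiplicity. This operation is weak$^*$ continuous.

\head{Definition}
A polynomial $p\in V$ is {\it generic} if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] $p$ is smooth and acyclic.
\item[(G2)] $\pi_1(\cC_p\setminus\Cr)=\pi_2(\cC_p\setminus\Cr)=\Ch$.
\item[(G3)] $\pi_1(\Sigma)\cap\pi_2(\Sigma)=\emptyset$.
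\item[(G4)] No non-empty backward path leads from $\pi_2(\Cr)$ to $\pi_2(\Cr)$.
\item[(G5)] No closed regular backward path has its multiplier in ${\mathbb R}\setminus\{1\}$.
\item[(G6)] If $m=n$, there are no non-atomic probability measures $\mu,\nu$ on $\Ch$ with $\pi_1^*\mu=\pi_2^*\nu$.
\end{itemize}

\medskip
We shall show that almost every $p$ is generic. Recall that a constructible subset of an irreducible variety is null as soon as it misses a non-empty open set of the usual topology.

\begin{lemma}\label{lem:G12}
Almost every $p\in V$ satisfies {\rm (G1)} and {\rm (G2)}.
\end{lemma}

\begin{proof}
For smooth $p$, let $Y_k(p)$ be the set of base points of non-empty closed reduced paths of length at most $k$. The condition $y\in Y_k(p)$ is constructible in $(p,y)$. So $Y_k(p)$ is finite or cofinite, and the $p$ for which it is cofinite form a constructible set. Take $p_0$ and $y_0$ from the Example. For $(p,y)$ near $(p_0,y_0)$, the paths of length at most $k$ from $y$ are the deformations of those from $y_0$, so $y\notin Y_k(p)$. Hence $Y_k(p)$ is finite for all smooth $p$ near $p_0$, and therefore for almost all $p$. Only countably many points are joined to $\Cr$ by a path, so (G1) follows.

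Fix $w_0$. The forms $a=p(\cdot,w_0)$ and $b=\partial_wp(\cdot,w_0)$ range independently over the binary forms of degree $m$, and $a\ne0$ for smooth $p$. The condition that $a$ has $k$ distinct roots, exactly $s$ of them simple, has codimension $m-k\ge(m-s)/2$. If no regular edge ends at $w_0$, then $b$ vanishes at these $s$ roots. The total codimension is at least $m/2>1$. Since $w_0$ varies in a curve, $\pi_2(\cC_p\setminus\Cr)=\Ch$ for almost every $p$. The same argument applies to $\pi_1$.
\end{proof}

\begin{lemma}\label{lem:G345}
Almost every $p\in V$ satisfies {\rm (G3)}, {\rm (G4)} and {\rm (G5)}.
\end{lemma}

\begin{proof}
Let $SL_2({\mathbb C})$ act linearly on $V$ so that $p_M$ has the edges $(z,Mw)$, $(z,w)\in\cC_p$. Each condition fails on a countable union of semialgebraic sets. By Fubini's theorem, it suffices to fix $p$ satisfying (G1) and to prove the conditions for $p_M$, for almost every $M$. Below, $\Sigma$ and $\Cr$ refer to $p$.

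For $p_M$, condition (G3) says that $\pi_1(\Sigma)\cap M\pi_2(\Sigma)=\emptyset$. It holds for almost every $M$ because $\Sigma$ is countable.

In (G4) and (G5) we may use forward paths. Choose small closed discs $D_1,D_2$ with
\[
 D_2\cap\pi_2(\Cr)=\emptyset,\qquad
 \pi_2(\pi_1^{-1}(D_1))\cap\bigl(D_2\cup\pi_2(\Cr)\bigr)=\emptyset .
\]
For each $\varepsilon>0$ there is a non-empty open set $\Omega_\varepsilon$ of matrices $M$ such that $M(\Ch\setminus D_2)\subset D_1$, $\|M'\|<\varepsilon$ outside $D_2$, and $\|(M^{-1})'\|<\varepsilon$ outside $D_1$. A forward path of $p_M$ has vertices $z_0,\dots,z_k$, where $z_i=Mw_i$ and $(z_{i-1},w_i)\in\cC_p$. For $M\in\Omega_\varepsilon$ we have
\begin{equation}\label{eq:trap}
 z_{i-1}\in D_1\ \Longrightarrow\ z_i\in D_1\setminus M\pi_2(\Cr).
\end{equation}
Since $M\pi_2(\Cr)\subset D_1$, condition (G4) holds on $\Omega_\varepsilon$. Its failure at a given length is a constructible condition, so it holds for almost every $M$.

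Let $M\in\Omega_\varepsilon$ and consider a closed forward path of length $k\ge1$. By \eqref{eq:trap}, either all $z_i$ lie in $D_1$ and no $w_i$ lies in $D_2$, or no $z_i$ lies in $D_1$ and all $w_i$ lie in $D_2$. The compact sets $\pi_1^{-1}(D_1)$ and $\pi_2^{-1}(D_2)$ miss $\Cr$. So the multiplier $\lambda$ satisfies
\begin{equation}\label{eq:mult}
 |\lambda|\le(C\varepsilon)^k\quad\text{or}\quad|\lambda|^{-1}\le(C\varepsilon)^k,
\end{equation}
with $C$ independent of $\varepsilon$. Let $Y$ be the variety of pairs $(M,\gamma)$, where $\gamma$ is a closed regular forward path of $p_M$ of length $k$ with multiplier $\lambda\ne1$. The projection $Y\to SL_2({\mathbb C})$ is a local biholomorphism. The image of each component of $Y$ is open and constructible, hence dense, so it meets every $\Omega_\varepsilon$. By \eqref{eq:mult}, the holomorphic function $\lambda:Y\to{\mathbb C}^*$ is constant on no component. Therefore $\lambda^{-1}({\mathbb R})$ and its projection are null, which gives (G5).
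\end{proof}

Condition (G6) is the non-atomic part of the hypothesis of \cite{DKW} that the correspondence is not weakly modular.

\begin{lemma}\label{lem:G6}
If $m=n$, then almost every $p\in V$ satisfies {\rm (G6)}.
\end{lemma}

\begin{proof}
Fix distinct complex numbers $s_1,\dots,s_{m+1}$ and distinct complex numbers $t_1,\dots,t_{m+1}$ with $|\chi(s)|\ne|\chi(t)|$, where
\[
 \chi(t)=\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)} .
\]
Let $V_0$ be the set of smooth $p$ for which the four points of $\{s_1,s_2\}\times\{t_3,t_4\}$ are regular edges. It is Zariski open in a linear subspace of $V$, hence connected. For $p\in V_0$, let $g_{ik}$ be the germ of the forward step $(s_i,t_k)$. The germ $h=g_{14}^{-1}g_{24}g_{23}^{-1}g_{13}$ fixes $s_1$.

Take $a\notin\{s_1,s_2\}$ and $b\notin\{t_3,t_4\}$. Since $m=n$, there is a real function $G$ on $\cC_p$ with $dd^cG=\pi_2^*\delta_b-\pi_1^*\delta_a$. Here $\delta_a,\delta_b$ are Dirac masses and $dd^c\log|z|=\delta_0$ on ${\mathbb C}$. Put
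\[
 \Theta(p)=G(s_1,t_3)-G(s_2,t_3)+G(s_2,t_4)-G(s_1,t_4).
\]
Changing $a$ or $b$ adds to $G$ a function of $z$ or of $w$ alone, and does not change $\Theta$. Locally in $p$ we may therefore take the fibres over $a$ and $b$ to be disjoint and without multiple points. Then $G$ is the real part of an abelian integral of the third kind with purely imaginary periods. The differentials of the first and third kinds can be chosen holomorphically in $p$, and the period condition is a uniquely solvable real linear system. Hence $\Theta$ is real analytic on $V_0$.

We claim that if probability measures $\mu,\nu$ satisfy $\pi_1^*\mu=\pi_2^*\nu$, then
\begin{equation}\label{eq:theta}
 \Theta(p)=-\mu(\{s_1\})\log|h'(s_1)| .
\end{equation}
Solve $dd^cu=\mu-\delta_a$ and $dd^cv=\nu-\delta_b$. After adding a constant, $G=u\circ\pi_1-v\circ\pi_2$ almost everywhere. Going around the four edges, we get $u=u\circ h+H$ near $s_1$, where $H$ is harmonic and $H(s_1)=\Theta(p)$. This holds at every point near $s_1$, since both sides are subharmonic. The function $U(x)=\sup\{u(z)\ |\ |z-s_1|\le e^x\}$ is convex for $x\ll0$, and its slope tends to $\mu(\{s_1\})$ as $x\to-\infty$. We have
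\[
 U(x)=U\bigl(x+\log|h'(s_1)|+o(1)\bigr)+\Theta(p)+o(1)\qquad(x\to-\infty),
\]
and \eqref{eq:theta} follows.

Now consider
\[
 p_1(z,w)=\sum_{j=1}^{m+1}c_j\prod_{l\ne j}(z-s_l)(w-t_l),\qquad c_j\ne0 .
\]
The base points of this linear system are the points $(s_i,t_k)$ with $i\ne k$. They are regular edges, with
\[
 g_{ik}'(s_i)=\frac{c_k(t_k-t_i)}{c_i(s_k-s_i)} .
\]
By Bertini's theorem we can choose the $c_j$ so that $p_1\in V_0$. The uniform probability measures $\mu$ on $\{s_i\}$ and $\nu$ on $\{t_k\}$ satisfy $\pi_1^*\mu=\pi_2^*\nu$, and $h'(s_1)=\chi(t)/\chi(s)$. So $\Theta(p_1)\ne0$ by \eqref{eq:theta}, and the zero set of $\Theta$ is null in $V_0$. Again by \eqref{eq:theta}, this zero set contains every $p\in V_0$ that violates (G6).

Finally, let $\Psi:SL_2({\mathbb C})^2\times V_0\to V$ be given by the action on the two variables. Since $h'(s_1)\ne1$ for $p_1$, the fixed point of $h$ persists under perturbation. So every curve near $\cC_{p_1}$ contains four regular edges of the form $\{z,z'\}\times\{w,w'\}$, and $\Psi$ is dominant. Thus $\Psi$ is a submersion on a Zariski open set whose image has full measure. The smooth polynomials violating (G6) form an $SL_2({\mathbb C})^2$-invariant set, so its preimage under $\Psi$ is null. By Fubini's theorem the set itself is null.
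\end{proof}

\section{Cubic differentials}

Let $p$ be smooth and let $\phi$ be a holomorphic cubic differential on $\cC_p$. Its {\it trace} under $\pi_i$ is the meromorphic cubic differential $\sum_s s^*\phi$ on $\Ch$, where $s$ runs over the local inverses of $\pi_i$. The main theorem rests on the next lemma.

\begin{lemma}\label{lem:cubic}
If $p$ is smooth, then the holomorphic cubic differentials on $\cC_p$ whose traces under $\pi_1$ and $\pi_2$ both vanish form a space of dimension at least $(m-3)(n-3)+1$.
\end{lemma}

\begin{proof}
Put $\mathfrak g=(m-1)(n-1)$. By the Riemann--Roch theorem, the holomorphic cubic differentials form a space of dimension $5\mathfrak g-5$. Consider a projection of degree $d$, with local form $z=t^e$. We have $t^jdt^3=e^{-3}t^{j+3}z^{-3}dz^3$, and its trace vanishes unless $e$ divides $j+3$. For $j\ge0$, the trace therefore has a pole of order at most $1$ if $e=2$, and at most $2$ if $e\ge3$. In all cases the order is at most $e-1$. So the poles of a trace are bounded by the branch divisor, whose degree is $2\mathfrak g-2+2d$. The cubic differentials on $\Ch$ with such poles form a space of dimension $2\mathfrak g+2d-7$. Hence the common kernel of the two traces has dimension at least
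\[
 5\mathfrak g-5-(2\mathfrak g+2m-7)-(2\mathfrak g+2n-7)=(m-3)(n-3)+1 . \qedhere
\]
\end{proof}

We fix such a differential $\phi\ne0$. Let $\cT(y)$ be the set of reduced regular paths from $y$ that begin with a backward step.

\begin{prop}\label{prop:diverge}
If $p$ is generic, then $\sum_{\gamma\in\cT(y)}\delta(\gamma)^3=\infty$ for every $y\in\Ch$.
\end{prop}

\begin{proof}
If $y\in\pi_2(\Sigma)$, take a regular edge $(y',y)$ by (G2). It lies in $\Sigma$, so $y'\notin\pi_2(\Sigma)$ by (G3). Prefixing this backward step embeds $\cT(y')$ in $\cT(y)$. Hence we may assume that $y\notin\pi_2(\Sigma)$.

The component of $(y,2)$ in $\cB_p$ is then an infinite tree of regular edges, and its non-empty reduced paths from $(y,2)$ belong to $\cT(y)$. For such a path $\gamma$, let $s_\gamma$ be the germ at $y$, with values in $\cC_p$, that gives the last edge of the deformed path. Its two coordinates are $g_\gamma$ and $g_{\gamma^-}$, where $\gamma^-$ is $\gamma$ without its last step. Thus
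\begin{equation}\label{eq:bound}
 \|s_\gamma^*\phi(y)\|\le C\bigl(\delta(\gamma)^3+\delta(\gamma^-)^3\bigr),
\end{equation}
with $C$ independent of $\gamma$. Let $\gamma_1,\dots,\gamma_l$ be the reduced extensions of $\gamma$ by one step in $\cB_p$. The germs $s_\gamma,s_{\gamma_1},\dots,s_{\gamma_l}$ are the compositions of $g_\gamma$ with all the local inverses of one projection. Since the trace vanishes,
\[
 s_\gamma^*\phi+s_{\gamma_1}^*\phi+\dots+s_{\gamma_l}^*\phi=0 .
\]
As $\phi$ has finitely many zeros, there is $\gamma_0$ with $s_{\gamma_0}^*\phi(y)\ne0$. For every $k$, the sum of $\|s_\gamma^*\phi(y)\|$ over the reduced extensions $\gamma$ of $\gamma_0$ by $k$ steps in $\cB_p$ is at least $\|s_{\gamma_0}^*\phi(y)\|$. Sum over $k$ and apply \eqref{eq:bound}, noting that each path occurs at most $m$ times as $\gamma^-$.
\end{proof}

The same differential excludes amenability. Orienting a tree for this purpose is an idea of Adams \cite{Ad}.

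\begin{prop}\label{prop:amenable}
If $p$ is smooth and acyclic, then the grand orbit relation is not amenable with respect to Lebesgue measure.
\end{prop}

\begin{proof}
Consider the area form $\omega=|\phi|^{2/3}$ on $\cC_p$, normalized to have mass $1$. If three or more non-zero numbers $a_j$ have sum zero, then $\max_j|a_j|^{2/3}<\frac12\sum_j|a_j|^{2/3}$. Hence
\[
 \theta_i=\int_{\Ch}\max_s|s^*\phi|^{2/3}<\frac12 ,
\]
where $s$ runs over the local inverses of $\pi_i$. A Borel set on which $\pi_i$ is injective has $\omega$-measure at most $\theta_i$.

Suppose that the relation is amenable. By \cite{CFW}, on a conull invariant set of tree points it is an increasing union of Borel equivalence relations $\sim_k$ with finite classes. The edges $(z,w)$ with $z\sim_kw$ form a Borel set $E_k$, and $\omega(E_k)\to1$. The components of the graph with edge set $E_k$ are finite trees. Choose a root in each of them in a Borel way. Let $\Delta_1$ be the set of $(z,w)\in E_k$ for which $z$ is farther from the root than $w$, and put $\Delta_2=E_k\setminus\Delta_1$. Each vertex has at most one edge leading towards the root, so $\pi_i$ is injective on $\Delta_i$. Therefore $\omega(E_k)\le\theta_1+\theta_2<1$, a contradiction.
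\end{proof}

\section{Minimality and rigidity}

In this section we first find contracting branches at every point. We then combine them with Proposition \ref{prop:diverge} to produce branches close to the identity.

Define an operator on the real Hilbert space $L^2(\Ch)$ by
\[
 (Q\sigma)(w)=\frac1m\sum_{(z,w)\in\cC_p}\Bigl\|\frac{dz}{dw}\Bigr\|\,\sigma(z).
\]

\begin{lemma}\label{lem:gap}
If $p$ is generic, then $\|Q^2\|<1$.
\end{lemma}

\begin{proof}
Identify $\sigma$ with the length element $\sigma\,ds$. Its pull-backs to $\cC_p$ satisfy
\[
 \|\pi_1^*\sigma\|^2=n\|\sigma\|^2,\qquad\|\pi_2^*\sigma\|^2=m\|\sigma\|^2,\qquad
 \langle\pi_1^*\sigma,\pi_2^*\sigma'\rangle=m\langle Q\sigma,\sigma'\rangle .
\]
So $\|Q\|\le\sqrt{n/m}$, and we may assume that $m=n$. Then
\[
 \|\pi_1^*\sigma-\pi_2^*Q\sigma\|^2=m(\|\sigma\|^2-\|Q\sigma\|^2).
\]
Suppose that $\|Q^2\sigma_j\|\to1$ for some unit vectors $\sigma_j$. Along a subsequence, the measures with densities $(Q^i\sigma_j)^2$ converge to probability measures $\mu_i$, $i=0,1,2$. The last identity gives $\pi_1^*\mu_0=\pi_2^*\mu_1$ and $\pi_1^*\mu_1=\pi_2^*\mu_2$.

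If $\pi_1^*\mu=\pi_2^*\nu$, then $\mu(\{z\})=\nu(\{w\})$ for every regular edge $(z,w)$. So an infinite tree of regular edges in $\cB_p$ carries no atoms. Thus the atoms of $\mu$ lie in $\pi_1(\Sigma)$, and those of $\nu$ lie in $\pi_2(\Sigma)$. By (G3), $\mu_1$ has no atoms. Then neither has $\mu_0$, which contradicts (G6).
\end{proof}

Let $p$ be generic. Choose $\tau>1$ with $\sum_k\tau^{2k}\|Q^k\|<\infty$, and an integer $N\ge2$ with $m^{1/N}\le\tau$. By (G2), (G4) and compactness, there is an open neighbourhood $U$ of $\Cr$ in $\cC_p$ such that:
\begin{itemize}
\item[(U1)] $\pi_1(\cC_p\setminus U)=\pi_2(\cC_p\setminus U)=\Ch$;
\item[(U2)] among any $N$ consecutive vertices of a backward path, at most one lies in $\pi_2(U)$.
\end{itemize}
We call a step {\it safe} if its edge is not in $U$. There is $c_0\in(0,1)$ such that $\delta\ge c_0$ for every safe step. A point outside $\pi_2(U)$ has $m$ distinct safe backward steps.

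\begin{lemma}\label{lem:contract}
Let $p$ be generic. From every $y\in\Ch$ there is an infinite path of safe backward steps whose initial segments $\gamma_k$ satisfy $\delta(\gamma_k)\to0$.
\end{lemma}

\begin{proof}
There is $\rho_0\in(0,1/2)$ such that the germ of each safe step from a point $w$ extends to a branch on $D(w,\rho_0)$, with image in a disc of radius $1/2$. Put $\sigma_k(w)=m^{-k}\sum\delta(\gamma)$, where $\gamma$ runs over the regular backward paths of length $k$ from $w$. Then $\sigma_k=Q^k1$ almost everywhere, so $\sigma=\sum_{k\ge0}\tau^{2k}\sigma_k$ is in $L^2$. By the Cauchy--Schwarz inequality,
\[
 \int_0^{\rho_0}\Bigl(\int_{\partial D(y,r)}\sigma\,ds\Bigr)^2\frac{dr}{2\pi r}\le\|\sigma\|^2<\infty .
\]
Hence there is a disc $D=D(y,r)$ with $r<\rho_0$ and $m\int_{\partial D}\sigma\,ds<\rho_0$.

Choose a random backward path $y=y_0,y_1,\dots$ by taking each step uniformly among the safe backward steps. By (U2), a given initial segment of length $k$ has probability at most $m^{-k}m^{1+k/N}\le m\tau^km^{-k}$. Let $g_k$ be the germ of the first $k$ steps. Call the path {\it alive} at time $k$ if, successively for all $j<k$, we have $g_j(\overline D)\subset D(y_j,\rho_0)$. In that case $g_k$ extends to a branch near $\overline D$. Let $\ell_k$ be the length of $g_k(\partial D)$ if the path is alive at time $k$, and put $\ell_k=0$ otherwise. Distinct alive paths deform to distinct regular paths from each point of $\partial D$. Therefore
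\[
 {\mathbb E}\sum_{k\ge0}\tau^k\ell_k\le m\sum_{k\ge0}\tau^{2k}\int_{\partial D}\sigma_k\,ds<\rho_0 .
\]
So there is a path with $\ell_k<\rho_0\tau^{-k}$ for all $k$. If it is alive at time $k$, then $g_k(\overline D)$ lies in a disc of radius $1/2$. Its diameter is then attained on its boundary and is at most $\ell_k$, so the path is alive at time $k+1$. Thus all $g_k$ are defined on $D$, and the diameters of $g_k(D)$ tend to $0$. The Cauchy estimate finishes the proof.
\end{proof}

\begin{lemma}\label{lem:family}
Let $p$ be generic. There are $\rho,c\in(0,1/2)$ such that every $y\in\Ch$ has a finite set $\cF(y)\subset\cT(y)$ of pairwise incomparable paths with the following properties:
\begin{enumerate}
\item each $\gamma\in\cF(y)$ ends with a backward step;
\item $g_\gamma$ extends to a branch on $D(y,\rho)$, on which $c\le\|g_\gamma'\|\le1/2$;
\item $\sum_{\gamma\in\cF(y)}\delta(\gamma)^2\ge2$.
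\end{enumerate}
\end{lemma}

\begin{proof}
By deformation of paths and compactness, it suffices to find for each fixed $y$ a finite set of pairwise incomparable paths in $\cT(y)$ with (1), $\delta(\gamma)<1/2$ and $\sum\delta(\gamma)^2>2$.

If the number of $\gamma\in\cT(y)$ with $\delta(\gamma)\ge r$ were $O(r^{-2})$ for $0<r\le1/2$, then $\sum\delta(\gamma)^3$ would converge. So Proposition \ref{prop:diverge} gives $r\le1/2$ and a finite set $W\subset\cT(y)$ such that $\delta\ge r$ on $W$ and $c_0^4r^2\cdot\#W>2$. We may take all lengths in $W$ to have the same parity.

Each $\gamma\in W$ has two incomparable reduced extensions by at most two safe steps, both ending with a backward step. Indeed, if $\gamma$ ends outside $\pi_2(U)$, at least $m-1\ge2$ safe backward steps are available. Otherwise we first take a safe step in the same direction as the last step of $\gamma$. It exists by (U1), and it leads out of $\pi_2(U)$ by (U2).

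We build a set of pairwise incomparable paths by going through $W$ in order of increasing length. At $\gamma$, we remove the path already chosen that is an initial segment of $\gamma$, if there is one, and we add the two extensions of $\gamma$. A path chosen earlier either is no longer than $\gamma$, or extends another path of the same length as $\gamma$. So incomparability is preserved, and the set grows at each stage. We obtain at least $\#W$ paths, each with $\delta\ge c_0^2r$.

If one of them has $\delta\ge1/2$, prolong it by the path of Lemma \ref{lem:contract} until $\delta$ first falls below $1/2$. Then $\delta\ge c_0/2\ge c_0^2r$. The resulting set has the required properties.
\end{proof}

\begin{lemma}\label{lem:nondiscrete}
Let $p$ be generic. Every $y\in\Ch$ has a neighbourhood on which some sequence of branches $u_j\ne\mathrm{id}$ converges uniformly to the identity.
\end{lemma}

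\begin{proof}
Starting from $y$, form concatenations of blocks, each block being taken from $\cF(y')$ at the current end point $y'$. Blocks begin and end with backward steps, so the concatenations are reduced. By incomparability, different sequences of blocks give different paths, and hence different germs by (G1). By Lemma \ref{lem:family}(2), these germs extend to branches $g$ from $D(y,\rho)$ into $D(g(y),\rho/2)$.

Fix a small $r>0$, and stop each concatenation as soon as $\delta<r$. A stopped path has $cr\le\delta<r$ and at least $k(r)=\log r/\log c$ blocks. Give a path $\gamma$ of $j$ blocks the weight $2^{-j}\delta(\gamma)^2$. By Lemma \ref{lem:family}(3), the weight of $\gamma$ is at most the total weight of its extensions by one block. So the stopped paths have total weight at least $1$, and there are at least $2^{k(r)}r^{-2}$ of them.

By the Koebe distortion theorem, there are $\varepsilon,\rho',c'>0$, independent of $r$, with the following property. If $g$ and $g_0$ come from stopped paths and $g(y)$ is within $\varepsilon r$ of $g_0(y)$, then $g_0^{-1}g$ is a branch from $D(y,\rho')$ into $D(y,\rho)$ whose derivative at $y$ has norm at least $c'$. The sphere is covered by $O(r^{-2})$ sets of diameter $\varepsilon r$. Hence the number of distinct branches of this kind is at least a constant times $2^{k(r)}$. Letting $r\to0$, we see that there are infinitely many.

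By the theorems of Montel and Hurwitz, some sequence $v_j$ of distinct such branches converges locally uniformly to a univalent map. For large $j$, put $u_j=v_{j+1}^{-1}v_j$ on $D(y,\rho'/2)$.
\end{proof}

\head{Definition}
A smooth polynomial $p$ has the {\it covering property} if there are a holomorphic coordinate identifying an open subset of $\Ch$ with $\DD_5$, and branches $f_1,\dots,f_s$ defined near $\overline\DD_4$, such that:
\begin{itemize}
\item[(C1)] $f_i(\overline\DD_4)\subset\DD_2$, \ $|f_i'|<1/2$ on $\overline\DD_4$, \ and $\overline\DD_1\subset\bigcup_if_i(\DD_1)$;
\item[(C2)] $f_1$ has a fixed point in $\DD_1$ with a non-real multiplier;
\item[(C3)] every orbit meets $\DD_1$.
\end{itemize}

\medskip
By compactness, (C3) is realized by finitely many branches on closed discs. So the covering property is an open condition on $p$.

\begin{prop}\label{prop:cover}
Every generic polynomial has the covering property.
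\end{prop}

\begin{proof}
Let $J$ be minimal among the non-empty closed unions of orbits. Every orbit is infinite by (G3). Hence $J$ has no isolated point, for otherwise all its points would be isolated.

By Lemma \ref{lem:contract} and compactness, there is a small $\rho_1>0$ such that every $y$ has a backward path whose germ extends to a branch on $D(y,\rho_1)$ with $\|g'\|\le1/2$. Apply these branches successively to a point of $J$. Two of the resulting points, $y$ and a later one $y'$, are within $\rho_1/4$ of each other. The composite branch $h$ from $y$ to $y'$ contracts $\overline{D(y,\rho_1/2)}$ into itself. Its fixed point $a=\lim h^k(y)$ lies in $J$. Its multiplier $\lambda$ satisfies $0<|\lambda|\le1/2$, and is not real by (G5).

Choose a coordinate $\zeta$ centred at $a$ in which $h(\zeta)=\lambda\zeta$. After rescaling, $h$ and the branches $u_j$ of Lemma \ref{lem:nondiscrete} are defined on $\DD_{20}$, and $\varepsilon_j=\sup_{\DD_{20}}|u_j'-1|\to0$. For $k\ge0$, the map $u_{j,k}(\zeta)=\lambda^{-k}u_j(\lambda^k\zeta)$ satisfies
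\begin{equation}\label{eq:renorm}
 |u_{j,k}(\zeta)-\zeta-\lambda^{-k}u_j(0)|\le\varepsilon_j|\zeta| .
\end{equation}
If $j$ is large and $|\lambda^{-k}u_j(0)|\le1$, then $u_{j,k}=h^{-k}u_jh^k$ is a branch on $\DD_{10}$.

We may assume that $u_j(0)\ne0$. Indeed, suppose that $u_j(0)=0$ for all large $j$. Since $a$ is not isolated in $J$, there is a branch $g$ near $0$ with $0<|g(0)|<1$. The fixed points of $u_j$ are isolated, so $u_{j,k}$ moves $g(0)$ for some $k=k(j)$. By \eqref{eq:renorm}, the branches $g^{-1}u_{j,k(j)}g$ converge to the identity near $0$, and they move $0$. We use them in place of the $u_j$ and rescale again.

Choose $k_j\to\infty$ with $|\lambda|<|\lambda^{-k_j}u_j(0)|\le1$. Along a subsequence, $\lambda^{-k_j}u_j(0)\to t\ne0$. By \eqref{eq:renorm} with $k=k_j-i$, the translations by $\pm\lambda^it$, $i\ge0$, are uniform limits of branches on $\DD_8$. Since $\lambda$ is not real, $\lambda^it(\ZZ+\lambda\ZZ)$ is a lattice, and its mesh tends to $0$ as $i\to\infty$. Composing along lattice paths inside $\DD_2$, we see that the translation by any point of $\overline\DD_1$ is a uniform limit of branches on $\DD_5$.

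In particular $J\supset\DD_1$. Every orbit in $J$ enters $\DD_1$, so $J$ is open and hence equal to $\Ch$. This proves (C3). Choose $k$ with $|\lambda|^k<1/8$ and $\lambda^k\notin{\mathbb R}$. Choose $t_1=0,t_2,\dots,t_s\in\overline\DD_1$ such that the discs $t_i+\lambda^k\DD_{1/2}$ cover $\overline\DD_1$. Put $f_1=h^k$, and let $f_i$ be a branch sufficiently close to $\zeta\mapsto t_i+\lambda^k\zeta$ on $\DD_5$. Then (C1) and (C2) hold.
\end{proof}

We need one more elementary fact.

\begin{lemma}\label{lem:holo}
Let $\psi$ be a continuous map from a domain $W\subset\Ch$ to $\Ch$ whose graph lies in a countable union of algebraic curves. Then $\psi$ is holomorphic.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2,\dots$ be the distinct irreducible components of these curves. Let $E$ be the countable set of first coordinates of their intersection points and of the vertical components. Any two points of $W\setminus E$ are joined by an arc in $W\setminus E$. This arc is the disjoint union of the closed sets on which $(z,\psi(z))\in Z_j$. By Sierpi\'nski's theorem on countable closed partitions of a continuum, only one of them is non-empty. So the whole graph lies in a single $Z_j$. Then $\psi$ is holomorphic outside a finite set, and everywhere by continuity.
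\end{proof}

A {\it topological conjugacy} from $p$ to $q$ is a homeomorphism $\Phi$ of $\Ch$ with $(\Phi\times\Phi)(\cC_p)=\cC_q$.

\begin{thm}\label{thm:main}
Let $m,n\ge3$. There is an open set $\cU_{m,n}\subset V_{m,n}$ of full Lebesgue measure such that every $p\in\cU_{m,n}$ has the following properties.
\begin{enumerate}
\item Every orbit is dense. In particular, $\emptyset$ and $\Ch$ are the only closed $p$-invariant sets.
\item Every measurable union of orbits is null or conull, and every bounded measurable Beltrami differential invariant under all branches is zero.
\item If $\Phi$ is a homeomorphism of $\Ch$ and $\Phi g\Phi^{-1}$ is holomorphic for every branch $g$, then $\Phi$ is M\"obius or anti-M\"obius. This applies to every topological conjugacy from $p$ to an algebraic correspondence.
\end{enumerate}
Consequently no correspondence of bidegree $(m,n)$ is structurally stable, that is, topologically conjugate to all nearby ones.
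\end{thm}

\begin{proof}
Let $\cU_{m,n}$ be the open set of polynomials with the covering property. Interchanging the variables does not change the branches, so we may assume that $m\ge n$. Then $\cU_{m,n}$ has full measure by Lemmas \ref{lem:G12}, \ref{lem:G345}, \ref{lem:G6} and Proposition \ref{prop:cover}.

Let $p\in\cU_{m,n}$ and $x\in\DD_1$. By (C1), there are indices $i_1,i_2,\dots$ and points $x_k\in\DD_1$ such that $F_k=f_{i_1}\circ\dots\circ f_{i_k}$ sends $x_k$ to $x$. Put $r_k=|F_k'(x_k)|$. The ratios $r_{k+1}/r_k$ lie between a fixed positive constant and $1/2$. By the Koebe theorem, the maps $(F_k-x)/r_k$ lie in a compact family of univalent maps on $\DD_4$ that is independent of $x$.

(1) We have $F_k(y)\to x$ for every $y\in\DD_1$. By (C3), the closure of any orbit contains $\DD_1$. This closure is a union of orbits, so by (C3) again it is $\Ch$.

(2) Let $B$ be a union of orbits of positive measure. By (C3) it has a density point $x\in\DD_1$. Then $1_B=1_B\circ F_k\to1$ in $L^1(\DD_2)$. So $B$ is conull in $\DD_2$, and hence in $\Ch$.

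Similarly, a non-zero invariant Beltrami differential $\beta$ has a Lebesgue point $x\in\DD_1$ with $\beta(x)\ne0$. Let $F$ be a limit of the maps $(F_k-x)/r_k$. From $\beta=(\beta\circ F_k)\overline{F_k'}/F_k'$ we get $\beta=\beta(x)\overline{F'}/F'$ almost everywhere on $\DD_2$. Thus $\beta$ has a continuous non-vanishing representative on $\DD_2$. Its invariance at the fixed point of $f_1$ forces the multiplier to be real, which contradicts (C2).

(3) We may assume that $\Phi$ preserves orientation and that $\infty\notin\Phi(\DD_4)$. There is $c_1>0$ with the following property: for every $x\in\DD_1$ and every small $r$, there is $k$ such that the circle $|\zeta-x|=r$ lies in the image under $F_k$ of the annulus $c_1\le|\zeta-x_k|\le1$. Indeed, it suffices to make $r_k$ comparable to a fixed large multiple of $r$.

The map $\tilde F_k=\Phi F_k\Phi^{-1}$ is univalent on $\Phi(\DD_4)$. By the Koebe theorem, the moduli of its difference quotients on the compact set $\Phi(\overline\DD_2)$ are mutually comparable, with a constant independent of $k$ and $x$. For $\zeta$ in the above annulus, $|\Phi(\zeta)-\Phi(x_k)|$ lies between two fixed positive constants. Since $\Phi F_k=\tilde F_k\Phi$, we obtain
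\[
 \max_{|\zeta-x|=r}|\Phi(\zeta)-\Phi(x)|\le C\min_{|\zeta-x|=r}|\Phi(\zeta)-\Phi(x)| ,
\]
with $C$ independent of $x$ and $r$. A homeomorphism with bounded circular dilatation is quasiconformal \cite[Chapter IV, \S4]{LV}. So $\Phi$ is quasiconformal on $\DD_1$, and by (C3) on $\Ch$. Its Beltrami differential is invariant under all branches, so it vanishes by (2). Hence $\Phi$ is M\"obius.

A topological conjugacy satisfies the hypothesis of (3) for the branches of single steps, by Lemma \ref{lem:holo}, and hence for all branches. Thus the topological conjugacy class of any $p\in\cU_{m,n}$ is a null subset of $V_{m,n}$. As $\cU_{m,n}$ is dense, no conjugacy class has an interior point.
\end{proof}

\noindent{\bf Remark.}
Conditions (G1)--(G5) fail on a countable union of null semialgebraic sets defined over ${\mathbb Q}$. So for $m\ne n$, the set $\cU_{m,n}$ contains every polynomial whose coefficients have algebraically independent real and imaginary parts.

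\section{Associated $C^*$-algebras}

We recall the construction of \cite{KW2}. Let $A=C(\Ch)$ and $X=C(\cC_p)$. Let $e(z,w)$ be the multiplicity of $z$ as a root of $p(\cdot,w)$. Then $X$ is a Hilbert bimodule over $A$ with
\[
 (afb)(z,w)=a(z)f(z,w)b(w),\qquad
 (f|g)_A(w)=\sum_{(z,w)\in\cC_p}e(z,w)\overline{f(z,w)}g(z,w).
\]
The algebra $\cO_p(\Ch)$ is its Cuntz--Pimsner algebra \cite{Pi}. It contains $A$ and is generated by $A$ and elements $S_f$, $f\in X$, with $aS_fb=S_{afb}$ and $S_f^*S_g=(f|g)_A$. The elements $S_xS_y^*$ with $x\in X^{\otimes k}$, $y\in X^{\otimes l}$ and $k,l\ge0$ span a dense subspace. By \cite[Section 3]{KW2}, $X^{\otimes k}$ is the space of continuous functions on the forward paths of length $k$. The left and right actions of $A$ are through the initial and the final vertex.

\head{Definition}
Let $\cE_p$ be the set of pairs $(z,z')$ such that a forward path from $z$ and a forward path from $z'$ have the same end point. Empty paths are allowed.

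\medskip
The set $\cE_p$ contains $\cC_p$ and lies in a countable union of algebraic curves.

\begin{lemma}\label{lem:support}
We have $(z,z')\in\cE_p$ if and only if there is a non-zero bounded linear functional $\psi$ on $\cO_p(\Ch)$ such that $\psi(aTb)=a(z)\psi(T)b(z')$ for all $a,b\in A$ and $T\in\cO_p(\Ch)$.
\end{lemma}

\begin{proof}
Let $w$ be a common end point. Extend the evaluation at $w$ to a state of $\cO_p(\Ch)$. Its GNS vector $\eta$ satisfies $a\eta=a(w)\eta$ for $a\in A$. For an edge $(v,w)$, choose $f\in X$ equal to $1$ at $(v,w)$ and to $0$ at the other edges ending at $w$. Since $\|S_g\eta\|^2=(g|g)_A(w)$ for all $g\in X$, we have $S_f\eta\ne0$ and $aS_f\eta=a(v)S_f\eta$. Repeating this along the two paths, we get products $S,S'$ of generators such that $\xi=S\eta$ and $\xi'=S'\eta$ are non-zero, $a\xi=a(z)\xi$ and $a\xi'=a(z')\xi'$. Put $\psi(T)=\langle T\xi',\xi\rangle$. Since $S'^*S'\in A$, we have $\psi(SS'^*)=\|\xi\|^2\|\xi'\|^2\ne0$.

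Conversely, let $(z,z')\notin\cE_p$ and let $\psi$ satisfy the identity. Take $x\in X^{\otimes k}$ and $y\in X^{\otimes l}$. Choose positive $a,b\in A$ with $a(z)=b(z')=1$. Let $K$ and $K'$ be the compact sets reached from their supports by $k$ and $l$ forward steps. If the supports are small, then $K\cap K'=\emptyset$. Take a real $d\in A$ equal to $1$ on $K$ and to $0$ on $K'$. Then $axd=ax$ and $byd=0$, so $aS_xS_y^*b=0$. Hence $\psi(S_xS_y^*)=0$, and $\psi=0$.
\end{proof}

\begin{thm}\label{thm:cstar}
Let $m,n\ge3$ and $p\in\cU_{m,n}$, and let $q$ define any algebraic correspondence. Suppose that $\alpha:\cO_q(\Ch)\to\cO_p(\Ch)$ is a $*$-isomorphism with $\alpha(A)=A$. Write $\alpha(a)=a\circ\Phi$ for $a\in A$.
\begin{enumerate}
\item The homeomorphism $\Phi$ is M\"obius or anti-M\"obius.
\item If $p$ is acyclic and $q$ has degree at most $n$ in $w$, then $(\Phi\times\Phi)(\cC_p)=\cC_q$.
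\end{enumerate}
In particular, for almost every $p\in V_{m,n}$ and every $q$ of bidegree $(m,n)$, the pairs $(\cO_p(\Ch),C(\Ch))$ and $(\cO_q(\Ch),C(\Ch))$ are isomorphic if and only if the two correspondences are conjugate by a M\"obius or anti-M\"obius map.
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:support}, $(\Phi\times\Phi)(\cE_p)=\cE_q$. If $g$ is the branch of a single forward step of $p$, then the graph of $\Phi g\Phi^{-1}$ lies in $\cE_q$. So this map is holomorphic by Lemma \ref{lem:holo}. The same follows for all branches, and Theorem \ref{thm:main}(3) applies.

(2) By (1), $(\Phi\times\Phi)^{-1}(\cC_q)$ is an algebraic curve of the same bidegree as $\cC_q$. So we may assume that $\cE_p=\cE_q=\cE$, and we must show that $\cC_p=\cC_q$. Let $z$ be a tree point of $p$. In its tree, write $u\le v$ if a forward path of $p$ leads from $u$ to $v$. For two vertices, $(u,v)\in\cE$ holds exactly when the geodesic $[u,v]$ consists of forward steps followed by backward steps.

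Let $(z,w)\in\cC_q$. Then $w$ is in the same tree. Choose a $p$-successor $w'$ of $w$ that is not on $[z,w]$. We have $(w,w')\in\cE=\cE_q$, and hence $(z,w')\in\cE$. The geodesic $[z,w']$ ends with a forward step, so all its steps are forward. Thus $z\le w$. The same holds at every vertex of the tree.

Now let $z\le v$ with $v\ne z$. Forward paths of $q$ lead from $z$ and from $v$ to a common point $u$, and $u\ge v$. The first of them moves monotonically along $[z,u]$, which contains $v$. So $z$ has a $q$-successor $w\ne z$ with $w\le v$ or $v\le w$.

Apply this to the $n$ $p$-successors $v_1,\dots,v_n$ of $z$. We obtain distinct $q$-successors $w_i\ge v_i$, and by the assumption on the degree there are no others. If $w_i\ne v_i$ for some $i$, take a $p$-successor $v$ of $v_i$ that is not on $[v_i,w_i]$. Then $v$ is comparable with no $w_j$, a contradiction. So $\cC_p$ and $\cC_q$ have the same fibre over every tree point, and they coincide.

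For the last assertion, almost every $p$ is acyclic by Lemma \ref{lem:G12}. Conversely, a M\"obius or anti-M\"obius conjugacy preserves the multiplicities $e(z,w)$. It therefore induces an isomorphism of the bimodules, and hence of the pairs.
\end{proof}

\section{K-groups}

For comparison we compute the K-groups. Let $B(p)$ be the set of $z$ such that $e(z,w)\ge2$ for some $w$, and put $b=\#B(p)$. If $p\in V_{m,n}$ is smooth, the Riemann--Hurwitz formula gives $1\le b\le2n(m-1)$.

\begin{prop}
Let $m,n\ge3$ and let $p\in V_{m,n}$ be smooth. Then
\[
 K_0(\cO_p(\Ch))\cong\ZZ^b\oplus\ZZ/(n-1)\ZZ,\qquad K_1(\cO_p(\Ch))=0 .
\]
\end{prop}

\begin{proof}
By \cite[Section 3]{KW2}, the elements of $A$ that act compactly on $X$ form the ideal $I=C_0(\Ch\setminus B(p))$. We have $K_1(A)=0$ and $K_1(I)=\ZZ^{b-1}$. So the six-term sequence of \cite{Pi} becomes
\[
 0\to K_1(\cO_p(\Ch))\to K_0(I)\xrightarrow{\ \iota_*-[X]\ }K_0(A)\to K_0(\cO_p(\Ch))\to\ZZ^{b-1}\to0 ,
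\]
where $\iota$ is the inclusion. Let $\beta$ be the Bott element of a small disc $D$ disjoint from $\pi_1(\Cr)$. Then $K_0(I)=\ZZ\beta$ and $K_0(A)=\ZZ[1]\oplus\ZZ\beta$. On $C_0(D)$, the class $[X]$ is the sum of the $n$ homomorphisms $a\mapsto a\circ g_j^{-1}$, where the $g_j$ are the branches of the forward steps from $D$. They preserve orientation, so $\iota_*-[X]$ sends $\beta$ to $(1-n)\beta$. The result follows.
\end{proof}

Thus the K-groups take only finitely many values on $\cU_{m,n}$, while for almost every $p$ the pair $C(\Ch)\subset\cO_p(\Ch)$ retains all $(m+1)(n+1)-4$ complex moduli of the correspondence, up to complex conjugation.

\end{document}
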